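# Gauged NJL model at arbitrary constant curvature: the ladder Schwinger–Dyson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the ladder Schwinger–Dyson equation of the gauged NJL model on the four-sphere and on hyperbolic space, and analyse it without linearizing it or expanding in the curvature. For every subcritical gauge coupling, negative curvature gives exactly one positive mass function, whatever the four-fermion coupling. At positive curvature such a solution exists precisely below a critical curvature, which is bounded on both sides in closed form. The effective potential is calculated to next-to-leading order in the gauge coupling. The conjecture of Geyer and Odintsov, that the ladder equation reproduces their RG improved potential, holds at leading order and fails beyond it.

## 1. Introduction

Interactions of Nambu–Jona-Lasinio (NJL) type [1] give fermions a mass without elementary scalars. When a gauge interaction is added, the model has an interacting continuum limit in the ladder approximation, and its composite scalar can serve as a Higgs field or an inflaton.

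For cosmology one needs to know how the vacuum responds to curvature. Without gauge fields this is known at large $N$ for any constant curvature [2]; for recent work see [3]. Positive curvature restores chiral symmetry. Negative curvature breaks it at any coupling, because the density of Dirac eigenvalues does not vanish at zero [4]. In anti-de Sitter space this breaking is tied to the boundary conditions, and it has been studied perturbatively in gauge theories [5, 6].

The gauged model is harder, since the mass becomes a function obeying a nonlinear integral equation, the ladder Schwinger–Dyson (SD) equation. In flat space it was renormalized in Ref. [7], where the coefficients of the potential were estimated by linearization. Existence theorems for flat equations of this type are given in [8]. Ladder sums in curved space have been studied for scalar matter [9], but we know of no such treatment of chiral symmetry breaking by gauge boson exchange.

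Geyer and Odintsov [10, 11] avoided the SD equation by using the renormalization group (RG) method of Ref. [12], and later applications rest on the same method [13]. In Ref. [11] they obtained a potential at strong negative curvature, with a transition between a symmetric and a broken phase. They conjectured that a curved ladder equation, once formulated, would give the same potential and mass.

In this letter we formulate that equation on $S^4$ and $H^4$. We determine its phase structure for all curvatures and all subcritical gauge couplings, and then test the conjecture.

## 2. Ladder equation and gauged NJL model at constant curvature

We use the Euclidean Lagrangian

$$
\mathcal L=\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\bar\psi(\gamma^\mu D_\mu+m_0)\psi-\frac{G}{2N}(\bar\psi\psi)^2 , \tag{1}
$$

with $N=n_fN_c$ Dirac fermions. The mass $m_0$ serves only as a source. The background is $S^4$ ($\kappa=1$) or $H^4$ ($\kappa=-1$), with curvature $R=12\kappa/L^2$. We put $L=1$ unless it is displayed. In terms of the geodesic distance $\theta$, let

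$$
\begin{aligned}
S^4:&\quad \rho=\sin\theta, && u=\sin^2(\theta/2), && v=1-u,\\
H^4:&\quad \rho=\sinh\theta, && u=\sinh^2(\theta/2), && v=1/(1+u).
\end{aligned} \tag{2}
$$

The approximation is specified as follows.

a) The gauge coupling is fixed and lies below $\alpha_c=\pi/(3C_2)$, where $C_2$ is the fermion Casimir. We write

$$
c=\alpha/\alpha_c\in(0,1),\qquad \omega=\sqrt{1-c},\qquad p=(1+\omega)/2 . \tag{3}
$$

b) The vertex and the gauge propagator are the free ones. The four-fermion term is kept at leading order in $1/N$, where it gives a mass $\sigma=m_0-(G/N)\langle\bar\psi\psi\rangle$.

c) The propagators are invariant under all isometries. On $H^4$ the gauge field obeys Dirichlet conditions, and the fermion operator is inverted on square integrable spinors.

d) The gauge is fixed by requiring that there be no wave function renormalization. In flat space this selects the Landau gauge used in [7]. It is the principle behind the nonlocal gauges of Ref. [14].

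Let $U$ be the spinor parallel propagator and $\ell$ the unit tangent to the geodesic. By c), the fermion propagator is $[\chi(\theta)+\tilde\chi(\theta)\,\gamma\cdot\ell]\,U/8\pi^2$. The gauge propagator has one component $D_L$ along the geodesic and three equal components $D_T$ across it. The exchange part of the self-energy is therefore

$$
4\pi\alpha C_2\big[(D_L+3D_T)\chi+(D_L-3D_T)\tilde\chi\,\gamma\cdot\ell\big]U/8\pi^2 . \tag{4}
$$

Condition d) means $D_L=3D_T$. Then (4) equals $K\chi U/8\pi^2$, with $K=8\pi^2cD_T$.

In particular gauges, the propagators on $S^4$ [15] and on $H^4$ (Eq. (3.8) of [6]) are

$$
S^4:\ D_T=\frac1{16\pi^2u},\ \ D_L=\cos\theta\,D_T;\qquad
H^4:\ D_T=\frac1{2\pi^2\rho^2},\ \ D_L=0 . \tag{5}
$$

A change of gauge adds $h''$ to $D_L$ and $h'/\rho$ to $D_T$, for some $h(\theta)$. Thus $D_L-(\rho D_T)'$ is invariant, and (5) gives

$$
3K-(\rho K)'=\frac{cv}{1-v}\ \ (S^4),\qquad
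3K-(\rho K)'=\frac{c}{1-v}-c(1-v)\ \ (H^4). \tag{6}
$$

The left sides equal $(4-2v)K+2v(1-v)\partial_vK$ and $(4-2/v)K+2(1-v)\partial_vK$, respectively. Comparing powers of $v$ one finds

$$
K=\frac c4\sum_{j\ge1}\frac{j(j+3)}{(j+1)(j+2)}\,v^j\ \ (S^4),\qquad
K=\frac c4\Big(4v^2+\sum_{j\ge3}v^j\Big)\ \ (H^4). \tag{7}
$$

The homogeneous solution $u/(1-\kappa u)^2$ is singular at the antipode of $S^4$ and violates the Dirichlet decay $e^{-2\theta}$ on $H^4$. Hence the gauge is unique. Summing the series,

$$
K=\frac{c}{4u}+ck,\qquad
k=-\frac{v+u\ln u}{2v^2}\ \ (S^4),\qquad k=\frac{3v^2-v}{4}\ \ (H^4). \tag{8}
$$

In both cases $k=-\kappa/2+O(\theta^2\ln\theta)$ at short distance.

Let us pass to the spectral representation [16]. On kernels $h(\theta)U$ the operator $-(\gamma\cdot\nabla)^2$ acts as

$$
\mathcal Dh=-h''-3\frac{\rho'}{\rho}h'+\Big(\frac{3u}{4(1-\kappa u)}+3\kappa\Big)h . \tag{9}
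$$

Its eigenfunctions, with eigenvalue $\lambda^2$, and its spectral measure are

$$
\begin{aligned}
S^4:&\quad \varphi_\lambda=v^{1/2}F(2-\lambda,2+\lambda;2;u), && \int d\mu=\sum_{\lambda=2,3,\dots}\lambda(\lambda^2-1),\\
H^4:&\quad \varphi_\lambda=v^{3/2}F(i\lambda,-i\lambda;2;-u), && \int d\mu=\int_0^\infty\lambda(\lambda^2+1)\coth(\pi\lambda)\,d\lambda .
\end{aligned} \tag{10}
$$

One has $|\varphi_\lambda|\le1$ on $S^4$. On $H^4$ one has $|\varphi_\lambda|\le v^{3/2}$, because the hypergeometric factor is an average over $0<x<1$ of the cosines $F(i\lambda,-i\lambda;\frac12;-xu)$. The operator with kernel $hU/8\pi^2$ has eigenvalues $\hat h(\lambda)$, where

$$
\hat h=\frac14\int h\,\varphi_\lambda\,\rho^3d\theta,\qquad h=\int d\mu\,\hat h\,\varphi_\lambda . \tag{11}
$$

This transform is unitary, and we write $\langle\,,\rangle$ for the scalar product on either side.

The self-energy is now a mass function $B(\lambda)$, and $\hat\chi=f\equiv B/(\lambda^2+B^2)$. The ladder equation reads

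$$
B=\sigma+Tf,\qquad Tf=\int d\mu(\lambda')\,T(\lambda,\lambda')f(\lambda'),\qquad
T(\lambda,\lambda')=\frac14\int K\varphi_\lambda\varphi_{\lambda'}\rho^3d\theta . \tag{12}
$$

The kernel $T$ is symmetric and continuous. It is also *strictly positive*. Indeed, $\varphi_\lambda\varphi_{\lambda'}$ is proportional to the spinor trace of a product of two positive kernels. It is therefore a nonzero, square integrable, positive definite scalar function, so its scalar harmonic coefficients are nonnegative. On $S^4$ the function $v^j$ has positive coefficients up to degree $j$ and no others. On $H^4$, for $j\ge2$, its scalar transform is a positive multiple of $|\Gamma(j-\frac32+i\nu)|^2$. Parseval's formula and (7) give $T>0$.

It remains to remove the cutoff $\Lambda$. In flat space $T=c/[2\max(\lambda^2,\lambda'^2)]$. With $g=G\Lambda^2/4\pi^2$, the four-fermion term then enters only through the boundary condition [7]

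$$
\Big[B+\frac12\Big(1+\frac{4g}{c}\Big)\lambda\,\partial_\lambda B\Big]_{\lambda=\Lambda}=m_0 . \tag{13}
$$

At large $\lambda$,

$$
B=A\lambda^{\omega-1}-\tfrac14C\lambda^{-\omega-1}+O(\lambda^{-2}\ln\lambda). \tag{14}
$$

Let $g$ approach the critical value $p^2$ with $\tau$ fixed, where

$$
\tau=\frac{4(1-\omega)}{\omega(1+\omega)}(p^2-g)\Lambda^{2\omega} . \tag{15}
$$

Then $\sigma\to0$, while

$$
m_0\Lambda^{1+\omega}\to\frac{\omega(\tau A+C)}{2(1-\omega)},\qquad
-\frac{\langle\bar\psi\psi\rangle}{\Lambda^{1+\omega}}\to\frac{NA}{2\pi^2(1+\omega)} .
$$

So $A$ is the renormalized order parameter and $\tau$ the renormalized coupling. The effective potential obeys $dV=-m_0\,d\langle\bar\psi\psi\rangle$, and the continuum theory is

$$
B=Tf,\qquad \frac{dV}{dA}=\frac{N\omega}{4\pi^2c}\,\big[\tau A+C(A)\big]. \tag{16}
$$

Since renormalization is local, we adopt (14) and (16) as the definition of the continuum theory in curved space as well. The possible extra counterterm $RA^2$ has dimension $6-2\omega>4$. In agreement with this, we show below that curvature leaves the form (14) unchanged.

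## 3. Ladder potential and dynamical symmetry breaking

By a solution we mean a continuous real $B$ with $B=Tf$, with $f$ bounded, and with $B=O(\lambda^{-\delta})$ for some $\delta>0$. As in [7], the potential is built from the solutions without nodes, which we take positive. Sobolev's embedding puts $\chi$ in some $L^s$ with $s>2$, which justifies $Tf=\widehat{K\chi}$. In this section the constants implied by $O$ and $\lesssim$ may depend on $c$.

**(i) Power functions.** For $0<a<2$ define $E_a=\dfrac{\Gamma(a)}{2\Gamma(2-a)}\,u^{-a}v^{1-\kappa/2}$. Saalschütz's sum on $S^4$ and the Mellin transform of $F$ on $H^4$ give

$$
\eta_a\equiv\hat E_a=\frac{\lambda\,\Gamma(\lambda+a-2)}{\Gamma(\lambda+3-a)}\ \ (S^4),\qquad
\eta_a=\Big|\frac{\Gamma(a+i\lambda)}{\Gamma(2+i\lambda)}\Big|^2\ \ (H^4). \tag{17}
$$

These functions are positive and equal $\lambda^{2a-4}[1+O(\lambda^{-2})]$ at large $\lambda$. For $0<a<1$, Eq. (8) gives

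$$
T\eta_a=\frac{c}{4a(1-a)}\,\eta_{a+1}+c\,r_a,\qquad r_a=\widehat{kE_a}=O\big((1+\lambda)^{-2}\big). \tag{18}
$$

The bound holds because $\mathcal D(kE_a)$ is integrable against the bound on $|\varphi_\lambda|$. It is uniform as $a\to1$, since the most singular term $\theta^{-2a-2}$ carries a factor $1-a$.

We abbreviate $\eta=\eta_p$, $e=\eta_{p+1}$, $r=r_p$ and $w=\eta_{3/2}$. Thus $e\simeq\lambda^{\omega-1}$ and $w\simeq\lambda^{-1}$. Since $4p(1-p)=c$,

$$
T\eta=e+cr,\qquad e=(\lambda^2+q)\eta,\qquad q=-(2-p)^2\ \ (S^4),\quad q=p^2\ \ (H^4).
$$

**(ii) Ultraviolet behaviour.** Suppose that near $\theta=0$

$$
|h|+\theta|h'|\lesssim\theta^{-2},\qquad |\mathcal Dh|\lesssim\theta^{-4}+\theta^{-2}|n|,\qquad n\in L^2,
$$

and that elsewhere $h$ and $\mathcal Dh$ are integrable against the bound on $|\varphi_\lambda|$. Then $\hat h=O(\lambda^{-2}\ln\lambda)$. To see this, split $h$ smoothly at $\theta\sim1/\lambda$. The inner part contributes $O(\lambda^{-2})$. In the outer part use $\varphi_\lambda=\lambda^{-2}\mathcal D\varphi_\lambda$, integrate by parts, and apply the Schwarz inequality to the term with $n$. In particular, $T(\lambda,\lambda')\lesssim w(\lambda)$ for bounded $\lambda'$.

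A solution satisfies $\lambda^2f-Tf=-B^2f$. For $\theta>0$ this says $(\mathcal D-K)\chi=-n$, where $\hat n=B^2f$ is square integrable. The homogeneous equation has solutions $\theta^{-1\mp\omega}[1+O(\theta^2)]$. Vary the constants, starting from $\theta=0$, and use $\int_0^\theta y^{2\mp\omega}|n|\,dy\lesssim\theta^{1\mp\omega}$. The result is

$$
\chi=AE_p-\tfrac14CE_{1-p}+\chi_0, \tag{19}
$$

with $\chi_0$ and $\theta\chi_0'$ bounded near zero. The estimate just proved applies to $h=K\chi_0$. Together with (18), it establishes (14) for every solution.

For two functions of the form (19), Green's formula has a boundary term only at $\theta=0$:

$$
\langle\chi_1,(\mathcal D-K)\chi_2\rangle-\langle\chi_2,(\mathcal D-K)\chi_1\rangle=\frac{\omega}{2c}(C_1A_2-A_1C_2). \tag{20}
$$

Taking $\chi_1=E_p$ and $\chi_2=\chi$ we obtain an exact formula for the coefficient in (16):

$$
\frac{\omega C}{2c}=\int d\mu\;f\,\big[(B^2-q)\eta-cr\big]. \tag{21}
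$$

**(iii) Uniqueness and monotonicity.** We first need a bound on how fast $Th$ can decay:

(P) *If $h\ge0$ is not identically zero and $\lambda^2h\ge\frac12Th$ at large $\lambda$, then $Th$ is not $O(\lambda^{-2}\ln\lambda)$.*

Suppose it were. Take $a$ close to 1, then $\lambda_1$ large, and let $\zeta$ equal $\eta_a$ for $\lambda\ge\lambda_1$ and zero otherwise. Then $\zeta\ge\eta_a-2\lambda_1^{2a-1}\eta_{1/2}$. For $\lambda\ge\lambda_1$, Eq. (18) gives

$$
T\zeta\ge c\Big[\frac1{4a(1-a)}-3\Big]\lambda^{2a-2}\ge3\lambda^2\zeta .
$$

Hence $\langle\zeta,Th\rangle=\langle T\zeta,h\rangle\ge\frac32\langle\zeta,Th\rangle$. This is impossible, because $\langle\zeta,Th\rangle$ is finite and positive. So (P) holds.

Applied to $h=f$, it shows that a positive solution with $A=0$ has $C<0$.

Now let $B_1,B_2$ be positive solutions with $B_2/B_1\to z_\infty\in[1,\infty)$ at large $\lambda$. Put $z=\sup\max(B_2/B_1,B_1/B_2)$, so that $\ln z$ is their distance in Thompson's metric [17]. We have the identity

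$$
zf_1-f_2=\frac{\lambda^2(zB_1-B_2)+B_1B_2(zB_2-B_1)}{(\lambda^2+B_1^2)(\lambda^2+B_2^2)} . \tag{22}
$$

If $z>1$, the right side is positive for $\lambda>0$, and the same holds with 1 and 2 exchanged. Applying $T$ gives $1/z<B_2/B_1<z$ everywhere. The supremum is thus not attained, and $z=z_\infty$. By (22), the function $h=zf_1-f_2$ satisfies the hypothesis of (P). Since $Th=zB_1-B_2>0$ and $A_2=zA_1$, Eq. (14) gives $C_2>zC_1$.

There is therefore at most one positive solution for each $A\ge0$. For $A_1=A_2>0$ we have $z_\infty=1$, which forces $z=1$. For $A_1=A_2=0$ we have $z_\infty=C_2/C_1$, so $z>1$ contradicts $C_2>zC_1$. For different amplitudes the same argument gives

$$
A_2>A_1>0:\qquad \frac{B_2}{A_2}<\frac{B_1}{A_1},\qquad \frac{f_2}{A_2}\le\frac{f_1}{A_1},\qquad \frac{C_2}{A_2}>\frac{C_1}{A_1}. \tag{23}
$$

**(iv) Existence.** As in Roberts' flat space analysis [8], we fix the ultraviolet amplitude and use a fixed point theorem. Let $A\ge0$ and $M_A=(1+A)^{2/(2-\omega)}$, and let $M$ be a large multiple of $M_A$. Consider the convex set of continuous functions with

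$$
B\ge0,\qquad |B-Ae|\le Mw,\qquad B\ge M^{-2}\ \text{ for }\lambda\le1 . \tag{24}
$$

The last condition is void on $S^4$. We show that $B\mapsto Tf$ preserves this set.

At $B=Ae$ one has $f-A\eta=A\eta\,(q-A^2e^2)/(\lambda^2+A^2e^2)$. Use $x^2/(1+x^2)\le x^{\omega/(2-\omega)}$ with $x=Ae/\lambda$, and $|\partial f/\partial B|\le\lambda^{-2}$. On the set (24) this gives

$$
|f-A\eta|\le M\lambda^{-2}w+O(M_A)\,\eta_{1/2}\qquad(\lambda\ge1). \tag{25}
$$

By (18), $T\eta_{1/2}/w\to c<1$ at large $\lambda$. On bounded ranges of $\lambda$, the tail of the integral $T\eta_{1/2}$ tends to zero uniformly, by Dini's theorem. We can therefore fix $\lambda_0\ge1$ and $c'<1$ such that the modes $\lambda'>\lambda_0$ contribute at most $c'w$ to $T(\lambda^{-2}w)$.

For the remaining modes, $f\le\min(1/2\lambda,1/B)$ gives $\int^{\lambda_0}f\,d\mu=O(\ln M)$. Altogether,

$$
|Tf-Ae|\le\big[c'M+O(M_A+\ln M)\big]w\le Mw .
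$$

On $H^4$ we also have $f\gtrsim1/M$ for $\lambda\le M^{-1/2}$, and $d\mu\ge d\lambda/\pi$. Thus $Tf\gtrsim M^{-3/2}$ for $\lambda\le1$, which exceeds $M^{-2}$. The set is preserved.

On it, $f$ is bounded by a multiple of $\eta$. The map is therefore continuous for locally uniform convergence, and its image is equicontinuous. The Schauder–Tychonoff theorem gives a solution $B_A$ with amplitude $A$. It is positive for $A>0$, and on $H^4$ also for $A=0$. Compactness and uniqueness make $B_A$ continuous in $A$ on these ranges. By (21), $C(A)$ is continuous too.

For large $A$, Eq. (24) gives $Ae/2\le B\le\lambda$ once $\lambda$ exceeds a large multiple of $A^{1/(2-\omega)}$. The $B^2$ term of (21) is then at least of order $A^{(2+\omega)/(2-\omega)}$. The other terms are $O(A)$ by (23). Hence

$$
Q(A)\equiv C(A)/A
$$

is continuous, strictly increasing and unbounded above. With $L$ restored, the gap equation $dV/dA=0$ becomes

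$$
\tau L^{2\omega}+Q(AL^{2-\omega})=0 . \tag{26}
$$

It has at most one root, and a root is the absolute minimum of $V$ on $A\ge0$.

**(v) Negative curvature.** On $H^4$ we found $C(0)<0$. So $Q$ increases from $-\infty$ to $+\infty$, and has a single zero $A_*(\alpha)$.

*Hence, for every $0<\alpha<\alpha_c$, every $\tau$ and every $R<0$, the gap equation has exactly one positive solution. The potential has negative slope at $A=0^+$, and there is no critical curvature.*

At strong curvature the first term of (26) vanishes, and

$$
A\simeq A_*\,(|R|/12)^{1-\omega/2},\qquad \text{mass at }\lambda=0\ \simeq\ B_{A_*}(0)\,\sqrt{|R|/12}, \tag{27}
$$

independently of the four-fermion coupling.

**(vi) Positive curvature.** On $S^4$ the function $-k=\frac12\sum_{j\ge0} v^j/[(j+1)(j+2)]$ has positive coefficients. The argument for $T>0$ then gives $r\le0$. Since also $q<0$, we get $T\eta<\lambda^2\eta$.

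Take any nonzero solution, with or without nodes, and put $z=\sup|B|/(\lambda^2\eta)$. Then $|B|\le zT\eta<z\lambda^2\eta$. The supremum is approached only at infinity, so $z=|A|$. In particular, $A=0$ forces $B=0$.

By this bound and (23), $B_A/A$ increases as $A\downarrow0$ to a limit $b\le\lambda^2\eta$. The limit solves the linear equation $b=T(b/\lambda^2)$ with unit amplitude. By (21), $Q(A)$ decreases to the coefficient $C$ of $b$, which we call $Q_0$.

The same supremum argument, with $b$ in place of $\lambda^2\eta$, gives $|B|<Ab$ for any solution with $A>0$. Applying (P) to $h=Ab/\lambda^2-f$ gives $C/A>Q_0$, even if $B$ has nodes.

To estimate $Q_0$, note that $-\frac12\le k\le-\frac14$. So $K$ lies between the functions $K_\nu=c/4u-\nu^2$ with $\nu^2=c/2$ and $\nu^2=c/4$. The solution of $(\mathcal D-K_\nu)\chi_\nu=0$ regular at the antipode is

$$
\chi_\nu\propto v^{1/2}u^{-p}F(2-p+i\nu,\,2-p-i\nu;\,3;\,v)>0 . \tag{28}
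$$

Gauss' connection formula gives its ratio $C/A$:

$$
\mathcal Q(\nu^2)=4\,\frac{\Gamma(1-\omega)\,\Gamma(p)\,\Gamma(1+p)}{\Gamma(1+\omega)\,\Gamma(1-p)\,\Gamma(2-p)}\,
\Big|\frac{\Gamma(1+p+i\nu)}{\Gamma(2-p+i\nu)}\Big|^2 . \tag{29}
$$

The function $\chi_b$ with transform $b/\lambda^2$ solves $(\mathcal D-K)\chi_b=0$. It is positive, by Sturm comparison with (28) at $\nu^2=c/4$. Normalizing $\chi_\nu$ to unit amplitude, Eq. (20) gives

$$
Q_0-\mathcal Q(\nu^2)=\frac{2c}{\omega}\,\langle\chi_b,(K_\nu-K)\chi_\nu\rangle ,
$$

which has a definite sign for each of the two values of $\nu^2$.

*Hence, for every $0<\alpha<\alpha_c$, a positive solution of the gap equation on $S^4$ exists if and only if $\tau<0$ and $R<R_c$, where*

$$
R_c=12\,(-\tau/Q_0)^{1/\omega},\qquad \mathcal Q(c/4)<Q_0<\mathcal Q(c/2). \tag{30}
$$

*It is unique and vanishes continuously at $R_c$. In all other cases $B=0$ is the only solution of the gap equation, with or without nodes.*

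The two bounds are close. The product formula for $\Gamma$ and the convexity of $y^{-3}$ give

$$
\ln\frac{\mathcal Q(c/2)}{\mathcal Q(c/4)}\le\frac c2\sum_{j\ge0}\int_{2-p+j}^{1+p+j}\frac{dy}{y^3}\le\frac{c\,\omega}{4}.
$$

So (30) fixes $R_c$ within a factor $\exp(\alpha/4\alpha_c)$.

## 4. Weak coupling limit and the RG improved potential

Let us now calculate $C$ for small $c$, with $A$ in a compact subset of $(0,\infty)$. All estimates in this section are uniform in $c$.

Replace (24) by $|B-Ae|\le Mcw$. When $Mc$ is small, this implies $B\ge Ae/2$ and $|f-A\eta|\lesssim\eta_{1/2}$, with a constant independent of $M$. By (18), $Tf-Ae=O(c)\,w$. The set is therefore preserved for a suitable fixed $M$, and uniqueness gives

$$
B_A=Ae+O(c)\,w .
$$

Replacing $B$ by $Ae$ changes the integrand of (21) by $O(c)(1+\lambda)^{-5}$, and hence the integral by $O(c)$. Next, $(k+\kappa/2)E_p$ is bounded in the Sobolev space $H^1$, while $\chi$ is bounded in $H^{-1}$. So $r$ can be replaced by $-\kappa\eta/2$ with the same accuracy:

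$$
\frac{\omega C}{2c}=\int d\mu\,\frac{Ae\,\eta\,(A^2e^2-\tilde q)}{\lambda^2+A^2e^2}+O(c),\qquad \tilde q=q-\frac{\kappa c}2 . \tag{31}
$$

Here $\tilde q=-1-c+O(c^2)$ on $S^4$, and $\tilde q=1+O(c^2)$ on $H^4$.

Including the measure, the integrand is $A^3\lambda^{4\omega-5}-\tilde qA\lambda^{2\omega-3}$ plus a remainder. The remainder and its $c$-derivative are $O(\lambda^{-3}\ln\lambda)$. It can therefore be evaluated at $c=0$, where $e=1$ and $\eta=1/(\lambda^2-\kappa)$. This gives

$$
\begin{aligned}
\frac{\omega C}{2c}&=\frac{A^3-2\tilde qA}{4(1-\omega)}+A(A^2+\kappa)\,J+O(c),\\
J&=\lim_{\Lambda\to\infty}\Big[\int^\Lambda\frac{d\mu}{(\lambda^2-\kappa)(\lambda^2+A^2)}-\ln\Lambda\Big].
\end{aligned} \tag{32}
$$

Let $\psi_0=\Gamma'/\Gamma$, and define

$$
\Psi(A)=\operatorname{Re}\psi_0(1+iA)\ \ (S^4),\qquad \Psi(A)=\psi_0(A)+\frac1{2A}\ \ (H^4). \tag{33}
$$

The series for $\psi_0$ gives $J=-\Psi-1/(1+A^2)$ on $S^4$. Binet's integral gives $J=-\Psi$ on $H^4$. On $S^4$ the extra term of $J$ cancels the $O(c)$ term of $\tilde q$. Using $c=(1-\omega)(1+\omega)$, we obtain on both spaces

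$$
Q(A)=\Big(1+\frac c4\Big)(A^2+2\kappa)-2c\,(A^2+\kappa)\,\Psi(A)+O(c^2). \tag{34}
$$

With (16), this determines the ladder potential to next-to-leading order in $\alpha$, with its full dependence on the curvature. On $S^4$, where $\lambda\ge2$, every error in $C$ above carries a factor $A$, so (34) holds down to $A=0$. The constants in (27) and (30) are thus

$$
A_*^2=2+c\Big[2\psi_0(\sqrt2)+\frac1{\sqrt2}\Big]+O(c^2),\qquad
Q_0=2+c\Big(\frac12+2\gamma_E\Big)+O(c^2), \tag{35}
$$

where $\gamma_E$ is Euler's constant. Expanding (29) shows that the upper bound in (30) is exact to this order.

We can now test the conjecture. The leading term of (34), with $2\kappa=R/6$, gives

$$
\frac{dV}{dA}=\frac{N}{4\pi^2}\frac{\alpha_c}{\alpha}\Big[\tau A+A^3+\frac R6A+O(c)\Big]. \tag{36}
$$

In the notation of Ref. [11], $A$ corresponds to $\mu x_*$ and $\tau$ to $c\mu^2(1/g_{4R}-1/g_{4R}^*)$. Then (36) is the leading term of the derivative of their potential, Eq. (16) of [11], including its normalization. Since $Q$ is monotone, the solution of the gap equation obeys

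$$
A^2\to\max(0,\,-\tau-R/6)\qquad(c\to0,\ \tau\text{ and }R\text{ fixed}). \tag{37}
$$

This is the limit of their mass formula, Eq. (17) of [11]. *Hence the conjecture holds at leading order in $\alpha/\alpha_c$.*

The potential of [11] contains only $A^2$ and $A^4$, so its function $Q$ is linear in $A^2$. The $O(c)$ term of (34) is not of this form, and no rescaling of the field or redefinition of $\tau$ can make it so. Moreover, at small field, where the formula of [11] is meant to apply, the ladder potential on $H^4$ is dominated by a negative term proportional to $C(0)|A|$. This term extends the catalysis of Ref. [4] to the gauged model. *Hence the conjecture fails at the next order, and the transition predicted at $R<0$ is absent for every $0<\alpha<\alpha_c$.* The kink in (37) appears only in the limit $\alpha\to0$.

In summary, the ladder equation of the gauged NJL model has an explicit positive kernel on $S^4$ and $H^4$. Positivity determines the phase structure for all subcritical gauge couplings, and the RG improved potential is the first term of a weak coupling expansion whose second term is given by (34).

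These are statements about the ladder truncation, in the gauge d) and with the renormalization prescription (14)–(16). As in flat space, the truncation is gauge dependent, and we have not estimated non-ladder graphs. A running coupling, the range $\alpha\ge\alpha_c$ and Neumann conditions on $H^4$ remain to be studied.
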